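# Generic linear systems on Levi-flat manifolds: the optimal degree, and when they can be smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez Torres proved that a closed Levi-flat manifold with a positive CR line bundle $L$ has $r$-generic CR maps of class $C^h$ to projective space, for $r\le h-2<\infty$ and in some unspecified large degree. We show that maps generic to all orders exist in every degree $k\ge\sigma h+k_0$, where $\sigma$ is an explicit curvature threshold of the normal bundle. The slope $\sigma$ cannot be lowered, in any dimension. When $\sigma=0$ the maps can be taken $C^\infty$. For minimal foliations of 3-manifolds, smooth generic maps exist for every leafwise complex structure if and only if there is a transverse invariant measure.

## 1. Introduction

### 1.1. Setting

Throughout, $M$ is a closed connected smooth Levi-flat CR manifold of dimension $2n+1\ge3$, with co-oriented Levi foliation $\mathcal F$. It has smooth charts $(z,t)\in\mathbb C^n\times\mathbb R$. The coordinate changes have the form $(z'(z,t),t'(t))$, with $z'$ holomorphic in $z$ and $dt'/dt>0$. "CR" means leafwise holomorphic, and $\partial,\bar\partial$ are the leafwise operators.

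CR line bundles are smooth and are written additively. We write $\mathcal O^h(E)$ for the space of CR sections of $E$ of class $C^h$. Let $K$ be the leafwise canonical bundle and $N=(TM/T\mathcal F)\otimes\mathbb C$. The transition functions $dt'/dt$ of $N$ are positive and leafwise constant, so $\tau N$ is a CR line bundle for every real $\tau$.

A Hermitian metric on $E$ has curvature $\Theta_E=-i\partial\bar\partial\log|e|^2$, where $e$ is a local CR frame. A real combination $\sum c_jE_j$ is *positive*, written $>0$, if $\sum c_j\Theta_{E_j}+i\partial\bar\partial\psi$ is positive definite along the leaves for some smooth real function $\psi$. This condition is independent of the metrics, open in the $c_j$, and preserved by sums. For $L>0$ put
$$\sigma=\sigma(L)=\inf\{\tau>0:\ \tau L-N>0\}\in[0,\infty).$$

### 1.2. Previous results

**Embedding theorem** (Ohsawa–Sibony [OS]; see also Ohsawa [O] and Hsiao–Marinescu [HM]). *If $L>0$ and $h<\infty$, then for all sufficiently large $k$, finitely many sections in $\mathcal O^h(kL)$ embed $M$ in a projective space.*

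**Genericity theorem** (Martínez Torres [MT, Theorem 1]). *If $L>0$ and $r\le h-2<\infty$, then for every $m$ there are a $C^h$ Levi-flat submanifold $B$ of codimension $2m+2$ and a CR map $M\setminus B\to\mathbb P^m$ whose $r$-jet is leafwise transverse to the Thom–Boardman strata. The singular loci are of class $C^{h-r}$.*

These statements give no rate at which the degree must grow with $h$, and they exclude $h=\infty$.

Adachi [A1] found positive bundles $L$ on certain flat circle bundles such that smooth sections of $kL$ never embed $M$. His manifolds lie in projective surfaces, so they do embed smoothly by other bundles. He also introduced $\kappa(M,E)$, the least $h$ with $\dim\mathcal O^h(E)<\infty$. In his examples he showed that $\kappa(M,kL)$ tends to infinity and is $O(k)$, and he asked which dynamical information its asymptotics contain. In [A2] he announced that, on the unit tangent bundle of a hyperbolic surface, Sobolev estimates for the complex Green operator hold only up to a certain order.

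### 1.3. New results

Let $h\ge2$ and $\mathbf u=(u_0,\dots,u_m)\in\mathcal O^h(kL)^{m+1}$. Put $B=\{\mathbf u=0\}$ and $\phi=[\mathbf u]:M\setminus B\to\mathbb P^m$. We call $\mathbf u$ *fully generic* if the following hold.

* **(G1)** On every leaf, $\mathbf u$ is transverse to the zero section.
* **(G2)** On every leaf and for **every** $r\geq 1$, the $r$-jet of $\phi$ is transverse to all Thom–Boardman strata.
* **(G3)** On every leaf $F$, $\phi$ has normal crossings. Precisely, let $x_1,\dots,x_p\in F\setminus B$ be distinct points with the same image $y$. Let $S_i\subset F$ be the Thom–Boardman locus of order $n+1$ through $x_i$, and $H_i=d\phi(T_{x_i}S_i)$. Then $T_y\mathbb P^m\to\bigoplus_iT_y\mathbb P^m/H_i$ is onto.
* **(G4)** The full differential $d\phi:\mathbb CTM/T^{0,1}\mathcal F\to\phi^*T\mathbb P^m$ is leafwise transverse to the rank strata.
* **(G5)** If $m\ge2n+2$, then $B=\emptyset$ and $\phi$ is an embedding.

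**Theorem A.** *Let $L>0$. There is $k_0=k_0(M,L)$ such that, for all $m\ge1$, all $2\le h\le\infty$ and all integers*
$$k\ge\sigma h+k_0\qquad(\text{with }0\cdot\infty=0),$$
*the space $\mathcal O^h(kL)^{m+1}$ contains a fully generic system. Its base locus and its Thom–Boardman loci of all orders are Levi-flat submanifolds of class $C^h$ and of the expected codimension. If $h\ge h_0:=4n^2+2n+2$, the fully generic systems form a residual set.*

*If $\mathcal F$ has a transverse invariant measure with full support and no atoms, then $\sigma=0$, so $h=\infty$ is allowed.*

Theorem A contains the genericity theorem. It removes the restriction $r\le h-2$ and the loss of $r$ derivatives. Its main content is the degree bound, which is independent of $r$ and $m$, together with the case $h=\infty$. The next two theorems show that these are sharp.

Suppose that $n=1$ and that $\mathcal F$ is minimal (all leaves are dense) with no transverse invariant measure. An example is the weak stable foliation of the geodesic flow of a closed hyperbolic surface. Fix a leafwise conformal metric with area form $\omega$ and Laplacian $\Delta$. A probability measure $\mathfrak m$ is *harmonic* if $\int\Delta\psi\,d\mathfrak m=0$ for all smooth $\psi$. By Deroin–Kleptsyn [DK, Theorem B], there is exactly one such measure, and its Lyapunov exponent $\lambda$ is negative. Put $\deg E=\int(\Theta_E/\omega)\,d\mathfrak m$.

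For a smooth leafwise $(0,1)$-form $\beta$, let $L_\beta$ be $L$ with the CR structure $\bar\partial+\beta$.

**Theorem B.** *In this situation, $\sigma(L)=|\lambda|/\deg L$ for every $L>0$. Moreover:*

1. *For any CR line bundle $E$, the space $\mathcal O^h(E)$ is infinite-dimensional if $h|\lambda|<\deg E-\deg K$, and finite-dimensional if $(h-\frac12)|\lambda|>\deg E$. Hence*
$$\kappa(M,kL)=\frac{\deg L}{|\lambda|}\,k+O(1).$$
2. *For a residual set of $\beta$ in the open set $\{\beta: L_\beta>0\}$,*
$$\mathcal O^h(kL_\beta)=0\quad\text{whenever } 2\le h<\infty\text{ and }1\le k<\sigma(L_\beta)\,(h-\tfrac12).$$

For these bundles, the least degree of a generic $C^h$ system is therefore $\sigma h+O(1)$. The same holds in every dimension, for $L_\beta\boxtimes\mathcal O(1)$ on $M\times\mathbb P^{n-1}$. Indeed, product metrics and restriction to the slices $M\times\{x\}$ show that $\sigma$ is unchanged, and the sections in question vanish on every slice.

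Part 1 answers Adachi's question for all such $M$, including the examples he obtains from deformations of Fuchsian groups.

**Theorem C.** *Let $\mathcal F$ be a smooth, oriented, co-oriented, minimal foliation of a closed 3-manifold $M$ by surfaces. Let $\mathcal J$ be the space of smooth leafwise complex structures inducing the orientation, with the $C^\infty$ topology. Every $J\in\mathcal J$ admits a positive CR line bundle, and:*

1. *If $\mathcal F$ has a transverse invariant measure, then every $J$ admits fully generic $C^\infty$ maps to every $\mathbb P^m$. In particular it admits a $C^\infty$ CR embedding in $\mathbb P^4$.*
2. *Otherwise, for a residual set of $J$, every $C^\infty$ CR map from $M$ to a projective space is constant.*

In dimension three the base locus $B$ is empty. So part 2 shows that both theorems of §1.2 fail for $h=\infty$, even if one may change the line bundle.

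The constant $k_0$ is not made explicit, since it depends on the degree needed in the embedding theorem for $h=2$. That is the only case of the embedding theorem we use.

**Method.** Modulo compact operators, $\bar\partial$ on $H^s$ sections of $E$ is $\bar\partial$ on $L^2$ sections of $E-sN$. This gives an approximation theorem that raises the regularity of CR sections without raising the degree. The commutator behind it is familiar from the work of Kohn and of Boas–Straube on the $\bar\partial$-Neumann problem. The use of the leafwise Kähler identity comes from [OS].

## 2. Transverse derivatives as a twist by the normal bundle

Fix a smooth leafwise Kähler form $\omega$. One exists if $M$ has a positive bundle or if $n=1$. Fix a metric on $N$ and write $|\partial_t|=e^\varphi$ in charts. The forms
$$\theta=e^\varphi dt,\qquad\alpha=\bar\partial\varphi,\qquad dV=\omega^n\wedge\theta/n!$$
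are globally defined, and $\Theta_N=-2i\partial\bar\partial\varphi$. Fix also a Riemannian metric on $M$ with $|\theta|=1$.

Let $E$ be a Hermitian CR line bundle. The unit section $e^{s\varphi}\partial_t^{-s}$ of $-sN$ identifies $E-sN$ isometrically with $E$. Under this identification the Cauchy–Riemann operator of $E-sN$ becomes
$$\bar\partial_s=\bar\partial+s\,\alpha\wedge{}.$$

**Function spaces.** For real $s$, let $H^s_q$ be the Sobolev space on $M$ of $E$-valued leafwise $(0,q)$-forms. We often omit $q$. Choose connections $\nabla$ on these bundles and finitely many leafwise vector fields $Y_j$ spanning $T\mathcal F$. Put
$$W^s=\{u\in H^s:\nabla_{Y_j}u\in H^s\text{ for all }j\},\qquad Z^s(E)=\{u\in H^s_0:\bar\partial u=0\}.$$
Smooth forms are dense in the Hilbert space $W^s$, by Friedrichs' lemma. Let $V^s$ be the dual of $W^{-s}$ under the $L^2(dV)$ pairing. Unmarked norms are $L^2$ norms.

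Call an operator *tangential* if it is the sum of a first-order differential operator along the leaves and a pseudodifferential operator of order $0$. Its formal adjoint is then tangential too. So it maps $W^s\to H^s$ and, by duality, $H^s\to V^s$.

**Leafwise estimates.** Gårding's inequality on plaques, integrated in $t$, gives
$$\|u\|_{W^0}^2\le C\big(\|\bar\partial_su\|^2+\|\bar\partial_s^*u\|^2+\|u\|^2\big).\tag{1}$$
By Friedrichs' lemma, an $L^2$ form for which the right side is finite belongs to $W^0$.

In a chart, $dV=e^\varphi(\omega^n/n!)\wedge dt$, and $e^\varphi$ is the squared norm of the CR frame $\partial_t^{1/2}$ of $\frac12N$. Hence $\bar\partial_s^*$ is, plaque by plaque, the usual formal adjoint for the Hermitian bundle $E-(s-\frac12)N$. The Bochner–Kodaira–Nakano identity holds on each plaque. Integrating it over $M$ gives the following for smooth $u$ and $c>0$:
$$\Theta_E-\Theta_K-(s-\tfrac12)\Theta_N\ge c\,\omega\ \Longrightarrow\ \|\bar\partial_su\|^2+\|\bar\partial_s^*u\|^2\ge c\|u\|^2\quad(q=1),\tag{2}$$
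$$(s-\tfrac12)\Theta_N-\Theta_E\ge c\,\omega\ \Longrightarrow\ \|\bar\partial_su\|^2\ge c\|u\|^2\quad(q=0,\ n=1).\tag{3}$$
If the corresponding combination of bundles is positive, the curvature hypothesis can be arranged by the choice of the metric on $E$ alone.

**Conjugation.** In each degree $q$, let $\Lambda=(1+\nabla^*\nabla)^{1/2}$, where $\nabla$ differentiates in all directions of $M$. By Seeley [Se], the powers $\Lambda^s$ form a holomorphic family of classical pseudodifferential operators. They have scalar principal symbol $|\xi|^s$, and their symbol estimates are locally uniform in $s\in\mathbb C$.

So if $T$ is tangential, $\Lambda^sT\Lambda^{-s}-T$ has order $0$. As an operator on $L^2$ it is locally bounded and holomorphic in $s$, hence norm-continuous. It follows also that, for real $s$, the operator $\Lambda^s$ maps $H^s,W^s,V^s$ isomorphically onto $H^0,W^0,V^0$.

**Lemma 1.** *For real $s$ we have $\Lambda^s\bar\partial\Lambda^{-s}=\bar\partial_s+R$, where $R$ has order $0$. Both $R$ and $R^*$ are compact as maps $W^0\to H^0$ and as maps $H^0\to V^0$.*

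*Proof.* Work in a chart, with the frames $d\bar z^I\otimes e$ for a CR frame $e$. There $\bar\partial$ has constant coefficients, and its symbol $d(\xi)$ vanishes on the conormal covectors $\xi=\tau\,dt$. Write the symbol of $\Lambda^s$ in degree $q$ as $|\xi|^s+p_q+\cdots$, with $p_q$ homogeneous of degree $s-1$. Then $\Lambda^s\bar\partial-\bar\partial\Lambda^s$ has order $s$ and principal symbol
$$p_{q+1}\,d(\xi)-d(\xi)\,p_q-\sum_j\frac{\partial|\xi|^s}{\partial\bar z_j}\,d\bar z_j\wedge{}.$$
At $\xi=\tau\,dt$ we have $|\xi|=|\tau|e^{-\varphi}$, so this symbol equals $s|\xi|^s\alpha\wedge{}$. Hence the principal symbol of $R$ vanishes on the conormal bundle. So does that of $R^*$.

The conormal bundle is cut out by the linear functions $\xi(Y_j)$. By Hadamard's lemma and a partition of unity, each of the two symbols is a combination of these functions with coefficients homogeneous of degree $-1$. So $R$ and $R^*$ have the form $Q_0+\sum_j Q_j\nabla_{Y_j}$, with all $Q_j$ of order $-1$. They map $W^0$ boundedly to $H^1$, hence compactly to $H^0$. The last assertion follows by duality. ∎

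**Lemma 2.** *We have $Z^s(E)\subset W^s_0$. If $s>h+\frac12$, then $Z^s(E)\subset\mathcal O^h(E)$ continuously. All $z$-derivatives of a CR function of class $C^h$ are of class $C^h$, and they depend continuously on the function.*

*Proof.* Let $\chi(z)$ be a radial bump function with small support and integral $1$. By the mean value property, a CR distribution satisfies $u=\chi*_zu$ on a smaller chart. Leafwise derivatives can therefore be put on $\chi$. This proves the first and third claims. Together with the local inclusions $H^s\subset H^s(\mathbb R_t;L^2_z)\subset C^h(\mathbb R_t;L^2_z)$, it proves the second. ∎

## 3. The approximation theorem

**Proposition 3.** *Let $a<b$, and suppose that $E-K-(s-\frac12)N>0$ for $s=a$ and for $s=b$. Then $Z^b(E)$ is dense in $Z^a(E)$.*

*Proof.* By convexity, the positivity holds for every $s\in[a,b]$. Fix such an $s$. We shall find $\varepsilon>0$ such that $Z^{s+\varepsilon}$ is dense in $Z^{s+\delta}$ whenever $|\delta|\le\varepsilon$. This statement is independent of the metrics. It implies the proposition, because $[a,b]$ is compact and density is transitive.

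Choose the metric on $E$ so that (2) applies. Put $D=\Lambda^s\bar\partial\Lambda^{-s}$. This operator is tangential and $D^2=0$. On $(0,1)$-forms put $\Box=DD^*+D^*D$.

*Step 1: $\Box$ is Fredholm.* By (1), (2) and the Lax–Milgram lemma, $\bar\partial_s\bar\partial_s^*+\bar\partial_s^*\bar\partial_s:W^0\to V^0$ is an isomorphism. By Lemma 1, $\Box$ differs from it by a compact operator. So $\Box:W^0\to V^0$ is Fredholm of index $0$.

The operators $\Lambda^\delta\Box\Lambda^{-\delta}:W^0\to V^0$ depend norm-continuously on $\delta$. Hence there is $\varepsilon>0$ such that $\Box:W^\delta\to V^\delta$ is Fredholm of index $0$ for all $|\delta|\le\varepsilon$.

*Step 2: the kernel does not depend on $\delta$.* Let $\mathcal H^\delta$ be the kernel of $\Box$ on $W^\delta$. Since $\Box$ is formally self-adjoint, the annihilator of $\Box W^\delta$ is $\mathcal H^{-\delta}$. The index is $0$, so $\dim\mathcal H^\varepsilon=\dim\mathcal H^{-\varepsilon}$. Also $\mathcal H^\varepsilon\subset\mathcal H^\delta\subset\mathcal H^{-\varepsilon}$. So these spaces all equal one space $\mathcal H\subset W^\varepsilon$. Each $f\in\mathcal H$ satisfies $Df=0$ and $D^*f=0$, because $(\Box f,f)=0$.

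Let $P$ be the $L^2$-orthogonal projection onto $\mathcal H$. It extends to a finite-rank map $W^{-\varepsilon}\to W^\varepsilon$. If $(\Box+P)f=0$, pairing with $\mathcal H$ gives $Pf=0$, and then $f=0$. So $\Box+P:W^\delta\to V^\delta$ is injective of index $0$, hence invertible. The inverses for different $\delta$ agree, and we call them $G$.

*Step 3: a projection.* The operator
$$\Pi=1-D^*GD$$
is bounded on $H_0^\delta$ for $|\delta|\le\varepsilon$, and $\Pi u=u$ if $Du=0$. We claim that $D\Pi u=0$ for every $u\in H^0_0$.

Put $g=GDu\in W^0_1$, so that $\Box g+Pg=Du$. Pairing with $\mathcal H$ gives $Pg=0$. Let $g'$ be the $L^2$-projection of $g$ onto the orthogonal complement of $\{f\in H^0_1:Df=0\}$. Then $Dg'=Dg$. Also $D^*g'=0$, because $D^2=0$. By (1), $g'\in W^0$. Therefore
$$\|Dg\|^2=(\Box g,g')=(Du,g')=(u,D^*g')=0.$$
So $DD^*g=Du$, which is the claim.

*Step 4: density.* Let $u\in H_0^\delta$ with $Du=0$, and take smooth sections $u_j\to u$ in $H^\delta$. Then $\Pi u_j\in H^\varepsilon\cap\ker D$, and $\Pi u_j\to\Pi u=u$ in $H^\delta$. Applying $\Lambda^{-s}$ shows that $Z^{s+\varepsilon}$ is dense in $Z^{s+\delta}$. ∎

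**Corollary 4.** *Let $2\le h\le\infty$. Suppose that $E-K-xN>0$ for all real $x$ with $\frac32\le x\le h$. Then every section in $\mathcal O^2(E)$ is a $C^1$ limit of sections in $\mathcal O^h(E)$.*

*Proof.* We have $\mathcal O^2\subset Z^2$, and convergence in $Z^2$ implies $C^1$ convergence by Lemma 2.

If $h<\infty$, openness of positivity lets us apply Proposition 3 with $a=2$ and some $b>h+\frac12$. By Lemma 2, $Z^b\subset\mathcal O^h$.

If $h=\infty$, take the Sobolev norms increasing in $s$. Given $u_2\in Z^2$ and $\eta>0$, choose successively $u_{j+1}\in Z^{j+1}$ with $\|u_{j+1}-u_j\|_{H^j}<2^{-j}\eta$. The limit is a smooth CR section within $\eta$ of $u_2$ in $H^2$. ∎

## 4. Proof of Theorem A

### 4.1. Enough jets

Choose $k_1$ with $k_1L-K>0$. If $x>0$ and $k\ge\sigma x+k_1+1$, then $(k-k_1)/x>\sigma$, and so
$$kL-K-xN=(k_1L-K)+\big((k-k_1)L-xN\big)>0.\tag{4}$$
By the embedding theorem, there is $k_2\geq1$ such that $\mathcal O^2(kL)$ embeds $M$ for all $k\ge k_2$. Put $\ell=(2n+1)(n+2)$ and
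$$k_0=\max\{k_2(\ell+1),\ \lceil\sigma h_0\rceil+k_1+1\}.$$
We will use only the inequalities $k\ge k_2(\ell+1)$ and $k\ge\sigma h+k_1+1$. When $k\ge\sigma h+k_0$, they also hold with $h$ replaced by $\max(h,h_0)$. So we may assume $h\ge h_0$.

**Lemma 5.** *The sections in $\mathcal O^h(kL)$ realize arbitrary leafwise $(n+1)$-jets at any $p\le2n+1$ distinct points. At any one point they realize arbitrary values of $(u,\partial_zu,\partial_tu)$.*

*Proof.* We first prove this for $\mathcal O^2(kL)$. Let $\iota:M\to\mathbb P^d$ be an embedding by sections in $\mathcal O^2(k_2L)$. Since $\ell\ge p(n+2)-1$, forms of degree $\ell$ realize arbitrary $(n+1)$-jets at $p$ distinct points of $\mathbb P^d$.

The map $\iota$ immerses the leaves holomorphically. In an affine chart, the vectors $\partial_{z_1}\iota,\dots,\partial_{z_n}\iota,\partial_t\iota$ are independent over $\mathbb C$, because $\partial_t\iota$ lies outside the complex subspace $d\iota(T\mathcal F)$. So the pulled-back forms have both required properties. Multiplying them by a section in $\mathcal O^2((k-k_2\ell)L)$ that is nonzero at the given points, we get both properties for $\mathcal O^2(kL)$.

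By Cauchy's estimates, the evaluation maps in question are $C^1$-continuous on CR sections. Their targets are finite-dimensional. By (4) and Corollary 4, they remain onto when restricted to $\mathcal O^h(kL)$. ∎

### 4.2. Transversality

The second part of the next lemma appears in approximately holomorphic form in [MT].

**Lemma 6.** *Let $U\subset\mathbb R^d$ be open and $X$ a Fréchet space. Let $\mathbf u\mapsto f_{\mathbf u}$ be a continuous linear map $X\to C^{d+1}(U,\mathbb C^b)$ such that $\mathbf u\mapsto f_{\mathbf u}(x)$ is onto for each $x\in U$. Let $S\subset\mathbb C^b$ be a locally closed complex submanifold. Then $f_{\mathbf u}$ is transverse to $S$ for a residual set of $\mathbf u$.*

*If moreover $U\subset\mathbb C^a\times\mathbb R$ and $f_{\mathbf u}$ is CR and transverse to $S$, then $f_{\mathbf u}(\cdot,t)$ is transverse to $S$ for every $t$.*

*Proof.* Let $U_0\subset U$ and $S_0\subset S$ be compact. Transversality at all points of $U_0\cap f_{\mathbf u}^{-1}(S_0)$ is an open condition on $\mathbf u$. To see that it is dense, choose a finite-dimensional subspace $X_0\subset X$ that evaluates onto $\mathbb C^b$ at all points near $U_0$. The parametric transversality theorem [H, Ch. 3, Theorem 2.7] applies to the family $\mathbf u+X_0$, since the class of differentiability exceeds $d$. Countably many pairs $(U_0,S_0)$ suffice, which proves the first claim.

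For the second, consider the image of $\mathbb C^a$ in the normal space of $S$. It is a complex subspace of real codimension at most one, so it is the whole normal space. ∎

We apply Lemma 6 countably many times, with $X=\mathcal O^h(kL)^{m+1}$, in a finite atlas of foliated boxes with CR frames of $L$. Lemma 5 supplies the surjectivity. Lemma 2 and $h\ge h_0$ supply the differentiability.

Projectivization defines a holomorphic submersion $\pi$ from jets of maps into $\mathbb C^{m+1}\setminus0$ to jets of maps into $\mathbb P^m$. So transversality of a jet of $\phi$ to a submanifold $\Sigma$ is equivalent to transversality of the jet of $\mathbf u$ to $\pi^{-1}\Sigma$.

**(G1).** Take $f_{\mathbf u}=\mathbf u$ and $S=\{0\}$.

**(G2).** For $r\le n+1$, let $f_{\mathbf u}$ be the leafwise $r$-jet of $\mathbf u$, and let $S=\pi^{-1}\Sigma^I$ for a Boardman symbol $I=(i_1\ge\dots\ge i_r)$.

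We show that the higher orders follow. Boardman's formula [B] is
$$\operatorname{codim}\Sigma^I=(m-n+i_1)\mu_1-\sum_{j=2}^r(i_{j-1}-i_j)\mu_j.$$
Here $\mu_j$ is the number of nonzero nonincreasing integer sequences $(a_j,\dots,a_r)$ with $0\le a_l\le i_l$.

Suppose $i_r\ge1$ and $m-n+i_1\ge1$. Counting the sequences with $a_{j-1}\ge i_j$ gives $\mu_{j-1}\ge(i_{j-1}-i_j+1)(\mu_j+1)$. Hence
$$\mu_{j-1}-(i_{j-1}-i_j)\mu_j\ge\mu_j+1.$$
Applying this for $j=2,\dots,r$ gives $\operatorname{codim}\Sigma^I\ge\mu_r+r-1\ge r$. For $r=n+1$, transversality therefore means that such strata are avoided.

So at every point, either $\phi$ is a leafwise submersion or its symbol has $i_{n+1}=0$. In the first case the strata through its jets are open. In the second case all later entries of the symbol vanish, so the higher strata through its jets are the full preimages of the stratum of order $n+1$. In both cases transversality holds for all $r$.

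By Lemma 2, every leafwise jet of $\phi$ is CR and of class $C^h$. The assertion about the base locus and the Thom–Boardman loci now follows from the implicit function theorem.

**(G3).** First let $p\le2n+1$. If $x_1,\dots,x_p$ lie on one leaf, their transverse coordinates satisfy $t_i=\gamma_i(t_1)$, where each $\gamma_i$ is a finite composition of transverse coordinate changes. There are countably many choices of charts and of the $\gamma_i$.

For each choice, let $U\subset\mathbb C^{np}\times\mathbb R$ be the open set of $(z^{(1)},\dots,z^{(p)},t)$ for which the points $x_i=(z^{(i)},\gamma_i(t))$ are defined and distinct. The map $f_{\mathbf u}=(j^{n+1}\mathbf u(x_i))_i$ is CR on $U$ and of class $C^h$, with $h\ge2np+2$. Let $S$ be the preimage under $\pi\times\dots\times\pi$ of
$$\{(j_1,\dots,j_p)\in\Sigma^{I_1}\times\dots\times\Sigma^{I_p}:\ \text{all }j_i\text{ have the same target}\}.$$
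This is a complex submanifold, since each stratum fibres over $\mathbb P^m$.

Given (G2), transversality of the slices of $f_{\mathbf u}$ to $S$ says that $\phi\times\dots\times\phi:\prod S_i\to(\mathbb P^m)^p$ is transverse to the small diagonal. That is the surjectivity in (G3).

Now let $p$ be arbitrary, and discard the indices with $H_i=T_y\mathbb P^m$. If $m\le2n$, the surjectivity is impossible for $m+1$ proper subspaces. So at most $m$ indices remain, and that case is covered. If $m>2n$, it is impossible for two subspaces of dimension at most $n$, so $p=1$.

**(G4).** Take $f_{\mathbf u}=(\mathbf u,\partial_z\mathbf u,\partial_t\mathbf u)$, regarded as a 1-jet in $n+1$ variables. It is CR and of class $C^{h-1}$, with $h-1\ge2n+2$. Let $S$ be the preimage of a rank stratum.

**(G5).** Let $m\ge2n+2$. Then (G1) gives $B=\emptyset$. The non-injective linear maps $\mathbb C^{n+1}\to\mathbb C^m$ have codimension $m-n>n$, so (G4) makes $\phi$ an immersion.

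Apply the first part of Lemma 6 to $(x,y)\mapsto(\mathbf u(x),\mathbf u(y))$ for $x\ne y$. The domain has dimension $4n+2$, while the pairs of proportional nonzero vectors have real codimension $2m>4n+2$. So $\phi$ is injective for a residual set of $\mathbf u$.

Thus the fully generic systems form a residual set, which is nonempty by Baire's theorem.

### 4.3. Invariant measures

Let $\nu$ be a transverse invariant measure with full support and no atoms. Take a finite regular atlas $(z_a,t_a)$, each chart relatively compact in a larger one, with $t_b=\gamma_{ba}(t_a)$ on overlaps.

For small $\varepsilon>0$ define $l_a(t)>0$ by $\nu([t,t+l_a(t)])=\varepsilon$. The functions $l_a$ are continuous and tend to $0$ uniformly as $\varepsilon\to0$. Invariance of $\nu$ gives
$$\gamma_{ba}(t+l_a(t))-\gamma_{ba}(t)=l_b(\gamma_{ba}(t)).$$
By the mean value theorem, the frames $e_a=l_a(t_a)\partial_{t_a}$ of $N$ satisfy $c_{ab}:=\log(e_a/e_b)\to0$ uniformly. This remains true if we replace each $l_a$ by a smooth function whose ratio to $l_a$ is within $\varepsilon$ of $1$. We make this replacement.

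Fix a partition of unity $(\chi_b)$, and define a smooth metric on $N$ by $\log|e_a|=\sum_b\chi_bc_{ab}$. The $c_{ab}$ are locally constant along the leaves, so
$$\Theta_N=-2\sum_bc_{ab}\,i\partial\bar\partial\chi_b\longrightarrow0$$
uniformly. Hence $\tau L-N>0$ for every $\tau>0$, that is, $\sigma=0$. This completes the proof of Theorem A. ∎

## 5. The regularity threshold in dimension three

In this section and the next, $n=1$ and $\mathcal F$ is minimal with no transverse invariant measure.

The Lyapunov exponent is given by $\lambda=\int\Delta\varphi\,d\mathfrak m$; see [C], [DK]. Since $i\partial\bar\partial\psi=\frac12(\Delta\psi)\,\omega$, the degree is independent of the Hermitian metric, and $\deg N=|\lambda|$. The next lemma is the usual Hahn–Banach duality, going back to Sullivan [Su].

**Lemma 7.** *A real combination of CR line bundles is positive if and only if its degree is positive.*

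*Proof.* Positivity clearly implies positive degree. Conversely, let the curvature be $f\omega$, and suppose that the affine subspace $f+\Delta C^\infty(M,\mathbb R)$ misses the open cone of positive continuous functions. By Hahn–Banach there is a probability measure that annihilates every $\Delta\psi$ and gives $f$ a nonpositive integral. This measure is harmonic, so it equals $\mathfrak m$. Thus the degree is at most $0$. ∎

In particular $N>0$, and $\sigma(L)=|\lambda|/\deg L$. From now on we use a metric on $N$ with $\Theta_N>0$.

We will use the stability theorems for semi-Fredholm operators [Ka, Ch. IV, §5]. The index, finite or infinite, is constant along norm-continuous paths of semi-Fredholm operators. Compact perturbations preserve both the semi-Fredholm property and the index.

**Proposition 8.** *Consider $\bar\partial:W_0^s\to H_1^s$ on $E$. Its kernel is $Z^s(E)$, and:*

1. *If $E-K-(s-\frac12)N>0$, the kernel is infinite-dimensional.*
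2. *If $(s-\frac12)N-E>0$, the kernel is finite-dimensional, and the range is closed and of infinite codimension.*

*Proof.* The kernel is $Z^s(E)$ by Lemma 2. By Lemma 1, it suffices to show that $\bar\partial_s:W^0_0\to H^0_1$ is semi-Fredholm, of index $+\infty$ in case 1 and $-\infty$ in case 2.

*Case 1.* Choose the metric on $E$ so that (2) applies. Put $A_\tau=\bar\partial_{s-\tau}$ for $\tau\ge0$. Since $\Theta_N>0$, (2) gives $\|A_\tau^*v\|^2\ge c\|v\|^2$ for smooth $(0,1)$-forms $v$, with $c$ independent of $\tau$. By duality, every $g\in H^0_1$ equals $A_\tau u$ for some $u$ with $\|u\|^2\le\|g\|^2/c$. By (1), $u\in W^0$.

So $(A_\tau)$ is a continuous path of surjective operators. It remains to show that $\ker A_\tau$ is infinite-dimensional for large $\tau$.

In a chart we have $\varphi_{z\bar z}<0$. By Taylor's formula there is a quadratic polynomial $\rho(z,t)$ in $z$, smooth in $t$, such that near $z=0$
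$$-C|z|^2\le\varphi-\operatorname{Re}\rho\le-|z|^2/C.$$
Let $e$ be a CR frame of $E$, and let $\chi(z)$ be a cutoff with small support, equal to $1$ near $0$. For smooth $f(t)$ supported in a fixed small interval, put
$$u_f=f(t)\,\chi(z)\,\exp\big(\tau(\varphi-\rho)-s\varphi\big)\,e.$$
Only the derivative of $\chi$ contributes to $A_\tau u_f$. So for $\tau\ge1$,
$$\|A_\tau u_f\|^2\le C'\exp(-\tau/C')\|f\|^2,\qquad\|u_f\|^2\ge\|f\|^2/(C'\tau).$$
Let $v_f$ be the solution of least norm of $A_\tau v_f=A_\tau u_f$. For large $\tau$ we get $\|v_f\|\le\frac12\|u_f\|$ for all $f$. Then $f\mapsto u_f-v_f$ is an injective linear map into $\ker A_\tau$.

*Case 2.* By (1) and (3), $\bar\partial_s$ is bounded below on $W_0^0$. So it is injective with closed range.

Put $E'=K-E+(s-1)N$. Let $w$ be a section of $E'$ and $g$ a $(0,1)$-form with values in $E-sN$. Then $w\wedge g$ is a leafwise 2-form with values in $-N$, that is, a 3-form on $M$. Under the nondegenerate pairing $\int_Mw\wedge g$, the space $Z^0(E')$ annihilates the range of $\bar\partial_s$. Now
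$$E'-K+\tfrac12N=(s-\tfrac12)N-E>0.$$
By case 1 with Sobolev exponent $0$, the space $Z^0(E')$ is infinite-dimensional. ∎

**Proof of Theorem B, part 1.** Suppose $h|\lambda|<\deg E-\deg K$. By Lemma 7, case 1 of Proposition 8 applies for some $s>h+\frac12$, and $Z^s\subset\mathcal O^h$.

If instead $(h-\frac12)|\lambda|>\deg E$, case 2 applies with $s=h$, and $\mathcal O^h\subset Z^h$. In particular,
$$\frac{k\deg L-\deg K}{|\lambda|}\le\kappa(M,kL)\le\frac{k\deg L}{|\lambda|}+\frac32.\qquad∎$$

## 6. Generic non-existence

Since $\dim M=3$, for integers $s\ge2$ the space $H^s(M)$ is an algebra of continuous functions, stable under composition with smooth functions.

**Lemma 9.** *In case 2 of Proposition 8, let $s\ge2$ be an integer. Let $a\ne0$ be an $H^s$ section of a smooth line bundle $E_0$. Let $\beta$ range over the smooth bundle maps $E_0\to\Lambda^{0,1}\mathcal F\otimes E$. Then the forms $\beta a$ have infinite-dimensional image in $H^s_1/\bar\partial W^s_0$.*

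*Proof.* The quotient is infinite-dimensional, so it suffices to show that the image is dense. Let $w$ be a continuous functional on $H^s_1$ that annihilates $\bar\partial W_0^s$ and all $\beta a$. By continuity it annihilates $\beta a$ for all $\beta$ of class $H^s$. Hence the distribution $w$ vanishes on the nonempty open set $\{a\ne0\}$.

In a foliated box, $\partial_{\bar z}w=0$, so testing $w$ against a function of $t$ gives a holomorphic function of $z$. By the identity theorem, the complement of the support of $w$ is a union of leaves. It is open and nonempty, so by minimality it is $M$. Thus $w=0$. ∎

The next lemma is a variant of the Sard–Smale argument for index $-\infty$.

**Lemma 10.** *Let $\mathcal P_1,X,Y$ be Hilbert spaces, and let $\mathcal P\subset\mathcal P_1$ be a continuously included Fréchet space. Let $\Phi:\mathcal P_1\times X\to Y$ be of class $C^1$, with $\Phi(p_0,x_0)=0$. Suppose that at $(p_0,x_0)$:*

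* *$A=\partial_x\Phi$ has finite-dimensional kernel and closed range;*
* *$\partial_p\Phi(\mathcal P)$ has infinite-dimensional image in $Y/AX$.*

*Then $(p_0,x_0)$ has a neighbourhood $\mathcal U$ in $\mathcal P_1\times X$ such that*
$$\mathcal Z=\{p\in\mathcal P:\ \Phi(p,x)=0\text{ for some }x\text{ with }(p,x)\in\mathcal U\}$$
*is nowhere dense in $\mathcal P$.*

*Proof.* Let $\varpi:X\to\ker A$ be the orthogonal projection. Choose a finite-dimensional subspace $\mathcal P_0\subset\mathcal P$, of dimension greater than $\dim\ker A$, that $\partial_p\Phi$ maps injectively to $Y/AX$.

Write $d\Phi$ for the differential at $(p_0,x_0)$. The map $(v,\xi)\mapsto(d\Phi(v,\xi),\varpi\xi)$ is injective with closed range on $\mathcal P_0\times X$. So
$$\|v\|+\|\xi\|\le C\big(\|d\Phi(v,\xi)\|+\|\varpi\xi\|\big)\qquad(v\in\mathcal P_0,\ \xi\in X).\tag{5}$$

Let $\mathcal U$ be a closed ball about $(p_0,x_0)$. If it is small enough, the difference $(v,\xi)$ of any two zeros of $\Phi$ in $\mathcal U$ satisfies $\|d\Phi(v,\xi)\|\le(\|v\|+\|\xi\|)/(2C)$. Applying (5) to $(0,\xi)$, and to $(v,\xi)$ when $v\in\mathcal P_0$, we get
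$$\|\xi\|\le C'\big(\|v\|+\|\varpi\xi\|\big),\qquad\text{and}\qquad\|v\|\le2C\|\varpi\xi\|\ \text{ if }v\in\mathcal P_0.$$

The first inequality shows that $\mathcal Z$ is closed. Indeed, let $(p_j,x_j)$ be zeros in $\mathcal U$ with $p_j$ convergent. Along a subsequence $\varpi x_j$ converges, and then $x_j$ converges too.

The second inequality shows that, for each $p\in\mathcal P$, the set $\mathcal Z\cap(p+\mathcal P_0)$ is a Lipschitz image of a subset of $\ker A$. So it has measure zero in $p+\mathcal P_0$, and $\mathcal Z$ has empty interior. ∎

**Proof of Theorem B, part 2.** Let $\mathcal P$ be the space of smooth leafwise $(0,1)$-forms. Each $L_\beta$ is a CR line bundle, because the one-variable $\bar\partial$-equation is locally solvable with smooth dependence on $t$. The degree of $L_\beta$ depends continuously on $\beta$.

Fix integers $k\ge1$ and $h\ge2$. Let $\mathcal P_1$ be the $H^h$ completion of $\mathcal P$. For the bundle $kL$ consider
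$$\Phi:\mathcal P_1\times W^h_0\to H^h_1,\qquad\Phi(\beta,u)=\bar\partial u+k\beta u.$$
Let $\mathcal S$ be the set of zeros $(\beta,u)\in\mathcal P\times W_0^h$ with $u\ne0$ and $k\deg L_\beta<(h-\frac12)|\lambda|$.

At each point of $\mathcal S$, apply Lemma 7, Proposition 8 and Lemma 9 with $E=kL_\beta$, $s=h$ and $a=u$. They verify the hypotheses of Lemma 10. Since $\mathcal S$ is second countable, countably many of the resulting neighbourhoods cover it. So its projection to $\mathcal P$ is meagre.

Take the union of these meagre sets over all $(k,h)$. For $\beta$ outside the union, $\mathcal O^h(kL_\beta)\subset Z^h(kL_\beta)=0$ whenever $k\deg L_\beta<(h-\frac12)|\lambda|$. For $L_\beta>0$ this inequality reads $k<\sigma(L_\beta)(h-\frac12)$. ∎

## 7. Proof of Theorem C

A minimal foliation has no compact leaf, so it is taut. By Sullivan [Su] there is a closed 2-form positive on the leaves. After perturbing and scaling, we may assume that its class is integral. As in [MT, Lemma 1], the prequantum bundle of this form is a positive CR line bundle for every $J\in\mathcal J$.

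**Part 1.** By minimality, a transverse invariant measure has full support. It has no atoms, since a dense leaf meets a compact transversal infinitely often. So Theorem A applies with $h=\infty$.

**Part 2.** We first reduce to the target $\mathbb P^1$. Let $\phi:M\to\mathbb P^m$ be a nonconstant smooth CR map. The pairs of linear forms that vanish together somewhere on $\phi(M)$ form a null set, since each point imposes four real conditions and $\dim M=3$. A generic pair also separates two given points of $\phi(M)$. So composing with a generic pair gives a nonconstant smooth CR map to $\mathbb P^1$.

Let $\mathcal S\subset\mathcal J\times C^\infty(M,\mathbb P^1)$ be the set of pairs $(J,\phi)$ with $\phi$ nonconstant and CR for $J$. It is second countable. So it suffices to show that each $(J_0,\phi_0)\in\mathcal S$ has a neighbourhood in $\mathcal S$ whose projection to $\mathcal J$ is nowhere dense.

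We use $J_0$ as the reference structure. Then $\mathcal J$ is identified with the open set $\{\sup|\beta|<1\}$ in the space $\mathcal P$ of smooth leafwise Beltrami coefficients. The $(0,1)$-vectors of the structure corresponding to $\beta$ are spanned by $\partial_{\bar z}-\beta\partial_z$.

Let $\mathcal L=\phi_0^*\mathcal O(-1)\subset M\times\mathbb C^2$, and put
$$E=\operatorname{Hom}(\mathcal L,\mathcal L^\perp)\cong\phi_0^*T\mathbb P^1.$$
Split the trivial leafwise connection on $\mathcal L\oplus\mathcal L^\perp$ into blocks. The diagonal blocks induce the leafwise Chern connection $\nabla$ of $E$. The off-diagonal blocks are $a$ and $-a^*$, where $a=\partial\phi_0$ is an $E$-valued $(1,0)$-form. We have $a\not\equiv0$, because $\phi_0$ is nonconstant and the leaves are dense.

A map $\phi$ near $\phi_0$ is the graph of a unique small section $v$ of $E$. For a local frame $e$ of $\mathcal L$,
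$$d(e+ve)=(\nabla e-a^*ve)+\big(ae+(\nabla v)e+v\nabla e\big).$$
Modulo the graph of $v$, this equals $(\nabla v+a+va^*v)e$. Evaluating on $\partial_{\bar z}-\beta\partial_z$, we see that $\phi$ is CR for $\beta$ exactly when
$$\Phi(\beta,v):=\bar\partial v+va^*v-\beta\,(a+\nabla^{1,0}v)=0.$$

Choose an integer $s\ge2$ with $(s-\frac12)|\lambda|>\deg E$, both sides being computed for $J_0$. Let $\mathcal P_1$ be the $H^s$ completion of $\mathcal P$. Then $\Phi:\mathcal P_1\times W^s_0\to H^s_1$ is a continuous polynomial map. Its partial differentials at $(0,0)$ are $v\mapsto\bar\partial v$ and $\beta\mapsto-\beta a$.

By Lemma 7, Proposition 8 and Lemma 9, Lemma 10 applies at $(0,0)$ and gives a neighbourhood $\mathcal U$. The pairs $(J,\phi)\in\mathcal S$ with $(\beta,v)\in\mathcal U$ form a neighbourhood of $(J_0,\phi_0)$ in $\mathcal S$, and its projection to $\mathcal J$ is nowhere dense. ∎
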